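\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[lemma]{Definition}
\newtheorem{rmk}[lemma]{Remark}
\newtheorem*{convention}{Convention}

\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Sf}{\mathfrak{S}}
\DeclareMathOperator{\diam}{diam}

\title{Quasiconvex subgroups and hierarchical hyperbolicity:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spriano proved that any finite family of infinite quasiconvex subgroups of a
hyperbolic group can be built into a hierarchically hyperbolic group structure.
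We give a short proof that starts from slim triangles and quotes no other
result. The structure is exactly equivariant, and its coordinate spaces are
cone-offs of cosets. The same argument covers factor systems and weak factor
systems in hyperbolic graphs.
\end{abstract}

\tableofcontents

\section{Introduction}

Hierarchically hyperbolic spaces and groups (HHSs and HHGs) were defined by
Behrstock, Hagen and Sisto \cite{BHS1,BHS2} as a common framework for mapping
class groups and many cubical groups. An HHS structure describes a space by its
projections to a family of hyperbolic spaces $\CC U$. A hyperbolic group $G$ has
a trivial structure, with a single $\CC U$, and one would like to know which
subgroups can be made visible in a richer one.

If $\F$ is a finite almost malnormal family of quasiconvex subgroups, then $G$ is
hyperbolic relative to $\F$ \cite{Bow}, and by \cite{BHS2} there is a structure
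indexed by $G$ and the cosets of the members of $\F$. Spriano showed that
malnormality is unnecessary, provided that $\F$ is enlarged
\cite[Theorem 1]{Spr}. The purpose of this paper is to prove his theorem by
elementary means. Write $Y\sim Z$ when two subsets of $G$ are at finite Hausdorff
distance in a word metric.

\begin{mainthm}[Corollary \ref{cor:main}]\label{thm:intro}
Every finite family $\F$ of infinite quasiconvex subgroups of a hyperbolic group
$G$ is contained in a finite family $\F'$ of quasiconvex subgroups, with
$G\in\F'$, that has the following property. If $\F'_{\mathrm{cos}}$ denotes the
set of left cosets of members of $\F'$, then $G$ has an HHG structure with index
set $\F'_{\mathrm{cos}}/{\sim}$, in which each $\CC U$ is a cone-off of a coset
in the class $U$.
\end{mainthm}

As in \cite{Spr}, the indices are the classes of the infinite intersections of
conjugates of members of $\F$ (Remark \ref{rmk:index}).

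The proof in \cite{Spr} has three stages. The first is a four-step surgery that
produces quasi-geodesics in a cone-off whose de-electrifications are again
quasi-geodesics. It is used for the large links and uniqueness axioms. The second
thickens a weak factor system into a factor system. The third closes $\F$ under
intersections by an iteration, which is controlled by the finite height theorem
of \cite{GMRS} and by further results on subgroups of hyperbolic groups.
Hyperbolicity of the cone-offs is quoted from Kapovich and Rafi \cite{KR}.

We keep Spriano's choice of HHS data, namely cone-offs and closest point
projections, and replace these stages by two observations.
\begin{enumerate}
\item \emph{An arbitrary geodesic of the cone-off is good enough.} Its edges
already name the domains required by the large links axiom. Projecting its
vertices to an ambient geodesic gives both hyperbolicity of the cone-off and
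uniqueness. No path has to be modified, and nothing has to be thickened, because
coarse inclusions suffice throughout.
\item \emph{The index set can be written down in one step.} To an infinite subset
of $G$ we attach the set of cosets that coarsely contain it. These sets of cosets
are the indices. Each consists of cosets meeting one ball of fixed radius, so
finite complexity, cofiniteness and the uniformity of all constants follow from
the finiteness of balls. The subgroups added to $\F$ are the stabilizers of the
indices.
\end{enumerate}

Several ingredients are adapted from earlier work. Proposition \ref{prop:cone} is
a form of \cite[Proposition 2.6]{KR}. We prove it by the contraction argument of
Masur and Minsky \cite{MM1}, and a related shortcut appears in
\cite[Proposition 2.20]{Spr}. Reading large links off a geodesic is in the spirit
of \cite{MM2,BHS1}; see also \cite[Section 3]{ABR}, where hyperbolically embedded
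subgroups are added to an HHG structure. The inequality \eqref{eq:tri} below is
taken from the proof of \cite[Proposition 3.13]{Spr}. Lemma \ref{lem:centre} is
the mechanism behind finite height \cite{GMRS}, \cite[Section 4]{HW}, and Lemma
\ref{lem:cosets}(b) is a version of Short's pigeonhole argument \cite{Short},
\cite[Lemma 4.5]{HW}. All of these are proved here in the form needed.

\subsection*{Outline}
Section \ref{sec:tools} contains two standard lemmas on quasiconvex sets. In
Section \ref{sec:hhs} we define coarse factor systems and show that they give HHS
structures (Theorem \ref{thm:hhs}). Section \ref{sec:recover} deduces the
theorems of \cite{Spr} on factor systems and weak factor systems, and is not used
afterwards. In Section \ref{sec:groups} we build a coarse factor system from $\F$
and obtain Theorem \ref{thm:intro}.

\section{Preliminary tools}\label{sec:tools}

\subsection{Conventions}

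Graphs are connected and are identified with their vertex sets. We write $d$ for
the graph metric, $[x,y]$ for any geodesic, and $N_r$ for closed neighbourhoods.
We write $Y\precsim Z$ if $Y\subseteq N_r(Z)$ for some $r$. A graph is
\emph{$\delta$-hyperbolic} if each side of a geodesic triangle lies in the
$\delta$-neighbourhood of the other two. Quadrilaterals are then $2\delta$-slim.
A non-empty set $Y$ is \emph{$K$-quasiconvex} if $[x,y]\subseteq N_K(Y)$ for all
$x,y\in Y$.

From now on $X$ is a $\delta$-hyperbolic graph, and $K\geq\delta$ are integers. In
particular geodesics are $K$-quasiconvex. We set
\[ C=2K+8\delta+2 .\]

\subsection{Closest point projections}

Let $Y\subseteq X$ be $K$-quasiconvex, and let $px$ denote any point of $Y$
closest to $x$.

\begin{lemma}\label{lem:quad}
If $x,y\in N_r(Y)$, then $[x,y]\subseteq N_{r+K+2\delta}(Y)$. The points of
$[x,y]$ at distance more than $r+2\delta$ from both $x$ and $y$ lie in
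$N_{K+2\delta}(Y)$.
\end{lemma}
\begin{proof}
A point of $[x,y]$ is within $2\delta$ of $[x,px]$, $[y,py]$ or $[px,py]$. In the
first two cases it is within $r+2\delta$ both of $Y$ and of $\{x,y\}$. In the
third it is within $K+2\delta$ of $Y$.
\end{proof}

\begin{lemma}\label{lem:proj}
Let $x,y\in X$.
\begin{enumerate}
\item[(a)] If $d(px,py)>C$, then $[x,y]$ passes within $C$ of $px$ and within $C$
of $py$.
\item[(b)] $d(px,py)\leq d(x,y)+2C$.
\item[(c)] If $d(x,y)\leq d(x,Y)+K$, then $d(px,py)\leq 5C$.
\item[(d)] If $Y'$ is $K$-quasiconvex and $\diam p(Y')>2C$, then
$p(Y')\subseteq N_{2C}(Y')$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Take $z\in[px,py]$ at distance $C/2=K+4\delta+1$ from $px$. If some
$w\in[x,px]$ were within $2\delta$ of $z$, we would have
$d(w,px)=d(w,Y)\leq K+2\delta$, and so $d(z,px)\leq K+4\delta$, which is false.
As $d(z,py)>C/2$, the side $[y,py]$ is excluded in the same way. Thus
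$d(z,[x,y])\leq2\delta$, and $d(px,[x,y])\leq C$. The claim for $py$ is
symmetric.

(b) This follows from (a).

(c) We may assume $d(px,py)>C$. Take $z\in[x,y]$ with $d(z,px)\leq C$. Then
$d(x,z)\geq d(x,Y)-C$, so $d(z,y)\leq C+K$. Hence $d(y,py)\leq d(y,px)\leq 2C+K$,
and $d(px,py)\leq 4C+2K\leq 5C$.

(d) For each $x\in Y'$ there is $y\in Y'$ with $d(px,py)>C$. By (a), $px$ is
within $C$ of $[x,y]\subseteq N_K(Y')$.
\end{proof}

\section{Hierarchically hyperbolic spaces}\label{sec:hhs}

\subsection{Coarse factor systems}

In a partially ordered set $(\Sf,\sqsubseteq)$, we write $V\sqsubset W$ if
$V\sqsubseteq W$ and $V\neq W$. Incomparable elements are called
\emph{transverse}. Thus $W\not\sqsubseteq V$ means that $V\sqsubset W$ or that
$V$ and $W$ are transverse.

\begin{Def}[Coarse factor system]\label{def:cfs}
Let $\Sf$ be a partially ordered set with a greatest element $S$. For each
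$U\in\Sf$, let $Y_U\subseteq X$ be $K$-quasiconvex, with $Y_S=X$, and let
$p_U\colon X\to Y_U$ be a closest point projection. For $W\not\sqsubseteq V$ put
$\rho^V_W=p_W(Y_V)$. These data are a \emph{coarse factor system} if:
\begin{enumerate}
\item[(F1)] there is $c$ such that chains in $\Sf$ have at most $c$ elements;
\item[(F2)] if $V\sqsubseteq W$, then $Y_V\subseteq N_K(Y_W)$;
\item[(F3)] if $W\not\sqsubseteq V$, then either $\diam\rho^V_W\leq K$, or
$\rho^V_W\subseteq N_K(Y_U)$ for some $U\sqsubset W$.
\end{enumerate}
\end{Def}

The conditions persist when $K$ is increased. Fix a coarse factor system for the
rest of this section. If $V\sqsubset W$, then by (F2) the map $p_W$ moves points
of $Y_V$ by at most $K$, so $\rho^V_W$ is within Hausdorff distance $K$ of $Y_V$.

\begin{Def}[Cone-off]\label{def:cone}
The graph $\CC W$ has vertex set $Y_W$. Distinct vertices $a,b$ are joined by a
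\emph{short} edge if $d(a,b)\leq4C$. Otherwise they are joined if
$a,b\in\rho^V_W$ for some $V\sqsubset W$, and we call one such $V$ the
\emph{label} of the edge. For $x,y\in X$ put
\[ d_W(x,y)=d_{\CC W}(p_Wx,p_Wy). \]
\end{Def}

So $d_W$ is a pseudometric on $X$ that extends the metric of $\CC W$. We write
$\diam_W$ for diameters in $d_W$. The notation $N_r$ and $[x,y]$ always refers to
$X$.

\begin{lemma}\label{lem:basic}
Let $W\in\Sf$.
\begin{enumerate}
\item[(a)] $d_W(x,y)\leq\lceil d(x,y)/2C\rceil$ for all $x,y\in X$, and the short
edges alone connect $\CC W$.
\item[(b)] If an edge $ab$ of $\CC W$ has label $V$, then
$[a,b]\subseteq N_C(Y_V)$. Every edge $ab$ satisfies $\diam_W[a,b]\leq3$.
\item[(c)] If $W\not\sqsubseteq V$, then $\diam_W N_C(Y_V)\leq5$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Cut $[x,y]$ into $\lceil d(x,y)/2C\rceil$ pieces of length at most $2C$. By
Lemma \ref{lem:proj}(b), the ends of each piece have projections at most $4C$
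apart.

(b) For $V\sqsubset W$ we have $\diam_WY_V\leq1$ by construction, so (a) gives
\begin{equation}\label{eq:three}
\diam_WN_C(Y_V)\leq3 .
\end{equation}
If $ab$ has label $V$, then $a,b\in N_K(Y_V)$. So $[a,b]\subseteq N_C(Y_V)$ by
Lemma \ref{lem:quad}, and \eqref{eq:three} applies. If $ab$ is short, use (a).

(c) By (F3), (a) and \eqref{eq:three}, we have $\diam_WY_V=\diam_W\rho^V_W\leq3$.
Now apply (a) again.
\end{proof}

\begin{prop}[Geodesics of the cone-off]\label{prop:cone}
Let $\sigma=(x_0,\dots,x_n)$ be a geodesic of $\CC W$, and let
$\gamma=[x_0,x_n]$. Then $\sigma$ and $\gamma$ are within Hausdorff distance $12$
for $d_W$. Consequently $\CC W$ is $25$-hyperbolic.
\end{prop}
\begin{proof}
Assume $n\geq1$. Let $q_i$ be a point of $\gamma$ closest to $x_i$ in $X$. Call
the edge $x_{i-1}x_i$ a \emph{jump} if $d(q_{i-1},q_i)>C$. By Lemma
\ref{lem:proj}(a), the geodesic $[x_{i-1},x_i]$ then passes within $C$ of both
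$q_{i-1}$ and $q_i$. Deleting the jumps cuts $\sigma$ into subpaths, possibly
single vertices, which we call \emph{runs}. An end $x_i$ of a run is either an
end of $\sigma$ or an end of a jump, so $d_W(x_i,q_i)\leq3+1$ by Lemma
\ref{lem:basic}(a),(b).

For a run $x_i,\dots,x_j$ we have $d(q_i,q_j)\leq C(j-i)$, and therefore
\[ j-i=d_W(x_i,x_j)\leq 4+\lceil (j-i)/2\rceil+4 .\]
Hence $j-i\leq17$. Each vertex of $\sigma$ is thus within $8$ steps of an end of
its run, and so within $d_W$-distance $12$ of $\gamma$.

Conversely, a point $z\in\gamma$ lies between $q_{i-1}$ and $q_i$ for some $i$.
If $x_{i-1}x_i$ is a jump, then Lemma \ref{lem:quad} with $Y=[x_{i-1},x_i]$ puts
$z$ in $N_{2C}([x_{i-1},x_i])$, so $d_W(z,x_i)\leq4$. Otherwise
$d(z,q_j)\leq 9C$ for an end $x_j$ of the run containing $x_i$, so
$d_W(z,x_j)\leq 5+4$.

Finally, compare a geodesic triangle of $\CC W$ with one of $X$ that has the same
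corners. Since $\delta\leq2C$, the former is $(12+1+12)$-slim.
\end{proof}

\subsection{Hierarchical structure}

Our structures have no orthogonal pairs. In that case the definition of
\cite[Definition 1.1]{BHS2} reads as follows.

\begin{Def}[HHS structure without orthogonality]\label{def:hhs}
An \emph{HHS structure} on $X$ consists of a constant $E$, an index set $\Sf$ and
$E$-hyperbolic spaces $\CC W$, for $W\in\Sf$, that satisfy the axioms below. Here
$d_W$ is the distance in $\CC W$, with points of $X$ replaced by their images
under $\pi_W$.
\begin{enumerate}
\item \textbf{Projections.} There are $(E,E)$-coarsely Lipschitz, $E$-coarsely
onto maps $\pi_W\colon X\to\CC W$.
\item \textbf{Nesting and transversality.} $\Sf$ is partially ordered and has a
greatest element. For $W\not\sqsubseteq V$ there is a non-empty set
$\rho^V_W\subseteq\CC W$ of diameter at most $E$. For $V\sqsubset W$ there is a
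map $\rho^W_V\colon\CC W\to2^{\CC V}$.
\item \textbf{Consistency.} For all $x\in X$,
\begin{align*}
\min\{d_W(x,\rho^V_W),\,d_V(x,\rho^W_V)\}&\leq E
  &&\text{if $V,W$ are transverse,}\\
\min\{d_W(x,\rho^V_W),\,\diam(\pi_Vx\cup\rho^W_V(\pi_Wx))\}&\leq E
  &&\text{if $V\sqsubset W$.}
\end{align*}
If $U\sqsubseteq V$ and $W\not\sqsubseteq V$, then
$d_W(\rho^U_W,\rho^V_W)\leq E$.
\item \textbf{Finite complexity.} Chains in $\Sf$ have bounded size.
\item \textbf{Bounded geodesic image.} If $V\sqsubset W$ and a geodesic $\sigma$
of $\CC W$ stays more than $E$ from $\rho^V_W$, then
$\diam\rho^W_V(\sigma)\leq E$.
\item \textbf{Large links.} Given $W$, $x$ and $y$, let $N=Ed_W(x,y)+E$. There
are at most $N$ elements $T_i\sqsubset W$, each with $d_W(x,\rho^{T_i}_W)\leq N$,
such that every $T\sqsubset W$ with $d_T(x,y)\geq E$ satisfies
$T\sqsubseteq T_i$ for some $i$.
\item \textbf{Partial realization.} For $a\in\CC V$ there is $x\in X$ with
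$d_V(x,a)\leq E$, and with $d_W(x,\rho^V_W)\leq E$ whenever
$W\not\sqsubseteq V$.
\item \textbf{Uniqueness.} For each $\kappa$ there is $\theta$ such that
$d(x,y)\leq\theta$ whenever $d_U(x,y)\leq\kappa$ for all $U\in\Sf$.
\end{enumerate}
\end{Def}

We check the axioms on vertices. To pass to metric graphs, send an interior point
of an edge to the union of the images of its ends; this only increases $E$ by a
bounded amount.

\begin{lemma}[Consistency]\label{lem:cons}
If $d(x,Y_W)\leq d(x,Y_V)+K$, then $d(p_Vx,p_Vp_Wx)\leq5C$, and so
$d_V(x,p_Wx)\leq3$. The hypothesis holds for every $x$ when $V\sqsubseteq W$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:proj}(c) with $Y=Y_V$ and $y=p_Wx$, and then Lemma
\ref{lem:basic}(a). The last assertion follows from (F2).
\end{proof}

\begin{lemma}[Bounded geodesic image]\label{lem:bgi}
If $V\sqsubset W$ and $\sigma$ is a geodesic of $\CC W$ with
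$d_W(\sigma,\rho^V_W)>13$, then $\diam_V\sigma\leq1$.
\end{lemma}
\begin{proof}
Suppose that $a,b\in\sigma$ and $d_V(a,b)>1$. Then $d(p_Va,p_Vb)>4C$, so by Lemma
\ref{lem:proj}(a) some $z\in[a,b]$ is within $C$ of $Y_V$. Now
$d_W(z,\rho^V_W)\leq1$, while $d_W(z,\sigma)\leq12$ by Proposition
\ref{prop:cone}. This is a contradiction.
\end{proof}

\begin{prop}[Large links]\label{prop:links}
Let $\sigma$ be a geodesic of $\CC W$ from $p_Wx$ to $p_Wy$, and let
$T_1,\dots,T_m$ be the labels that occur on it. If $T\sqsubset W$ and
$T\not\sqsubseteq T_i$ for all $i$, then $d_T(x,y)\leq153$.
\end{prop}
\begin{proof}
Every edge $ab$ of $\sigma$ has $d_T(a,b)\leq5$. This is Lemma
\ref{lem:basic}(a) if the edge is short, and Lemma \ref{lem:basic}(b),(c) if it
has a label $T_i$.

The vertices of $\sigma$ within $d_W$-distance $13$ of $\rho^T_W$ are pairwise at
most $27$ apart in $\CC W$. So $\sigma$ is a concatenation
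$\sigma_1\sigma_2\sigma_3$, where $\sigma_2$ has at most $29$ edges, and each of
$\sigma_1,\sigma_3$ either is a single vertex or satisfies the hypothesis of
Lemma \ref{lem:bgi}. Hence $d_T(p_Wx,p_Wy)\leq1+29\cdot5+1$. By Lemma
\ref{lem:cons}, $d_T(x,y)$ exceeds this by at most $6$.
\end{proof}

\begin{prop}[Uniqueness]\label{prop:unique}
If $d_U(x,y)\leq\kappa$ for all $U\in\Sf$, then
$d(x,y)\leq14C(\kappa+\kappa^2+\dots+\kappa^c)$.
\end{prop}
\begin{proof}
Put $e_U=d(p_Ux,p_Uy)$, so that $e_S=d(x,y)$. By (F1) and induction, it suffices
to prove that
\begin{equation}\label{eq:rec}
e_W\leq\kappa\Bigl(14C+\sup_{T\sqsubset W}e_T\Bigr)
\end{equation}
for each $W$, where an empty supremum is $0$.

Let $a=p_Wx$ and $b=p_Wy$. Take a geodesic $x_0,\dots,x_n$ from $a$ to $b$ in
$\CC W$, so that $n\leq\kappa$, and let $q_i$ be a point of $[a,b]$ closest to
$x_i$. Then $e_W\leq\sum_i d(q_{i-1},q_i)$. By Lemma \ref{lem:proj}(b), a short
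edge contributes at most $6C$ to this sum.

Suppose that $x_{i-1}x_i$ has label $T$ and contributes more than $C$. Name the
points $q_{i-1},q_i$ as $u,v$, in their order along $[a,b]$. By Lemmas
\ref{lem:proj}(a) and \ref{lem:basic}(b), both lie in $N_{2C}(Y_T)$. Thus
\begin{equation}\label{eq:tri}
\begin{split}
d(a,u)+d(u,v)+d(v,b)=d(a,b)&\leq d(a,Y_T)+d(p_Ta,p_Tb)+d(Y_T,b)\\
&\leq d(a,u)+d(p_Ta,p_Tb)+d(v,b)+4C .
\end{split}
\end{equation}
Lemma \ref{lem:cons} gives $d(p_Ta,p_Tb)\leq e_T+10C$. So $d(u,v)\leq e_T+14C$,
and \eqref{eq:rec} follows.
\end{proof}

\paragraph{Verifying the axioms.}
Set $\pi_W=p_W$. For $V\sqsubset W$, let $\rho^W_V$ be the restriction of $p_V$
to $Y_W$.

\begin{thm}\label{thm:hhs}
For any coarse factor system in a hyperbolic graph $X$, the graphs $\CC W$,
together with the projections $\pi_W$ and $\rho^V_W$, form an HHS structure on
$X$ with index set $\Sf$.
\end{thm}
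\begin{proof}
Take $E=154$. The graphs $\CC W$ are $E$-hyperbolic by Proposition
\ref{prop:cone}.
\begin{enumerate}
\item Each $\pi_W$ is onto, and is $1$-Lipschitz by Lemma \ref{lem:basic}(a).
\item The sets $\rho^V_W$ have diameter at most $5$ by Lemma \ref{lem:basic}(c).
\item If $V,W$ are transverse, we may assume by symmetry that
$d(x,Y_W)\leq d(x,Y_V)$. Since $p_Vp_Wx\in\rho^W_V$, Lemma \ref{lem:cons} gives
$d_V(x,\rho^W_V)\leq3$. If $V\sqsubset W$, the same lemma bounds the second term
of the minimum by $3$. If $U\sqsubseteq V$ and $W\not\sqsubseteq V$, then
$d_W(\rho^U_W,\rho^V_W)\leq1$ by (F2) and Lemma \ref{lem:basic}(a).
\item This is (F1).
\item This is Lemma \ref{lem:bgi}.
\item Use the labels $T_i$ of Proposition \ref{prop:links}. There are at most
$d_W(x,y)$ of them, and each $\rho^{T_i}_W$ meets $\sigma$, so
$d_W(x,\rho^{T_i}_W)\leq d_W(x,y)$.
\item Take $x=a\in Y_V$. Then $\pi_Vx=a$ and $\pi_Wx\in\rho^V_W$.
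\item This is Proposition \ref{prop:unique}.\qedhere
\end{enumerate}
\end{proof}

\section{Recovering factor systems and weak factor systems}\label{sec:recover}

We now deduce \cite[Theorems 3.14 and 4.6]{Spr}. We state the second for graphs,
the case to which it is reduced in \cite{Spr}. This is the only section that uses
the Morse lemma: in a hyperbolic graph, a quasi-geodesic and a geodesic with the
same ends are at Hausdorff distance bounded in terms of $\delta$ and the
quasi-geodesic constants \cite[Theorem III.H.1.7]{BH}.

Let $\Pi_W(V)$ be the set of all points of $W$ that are closest to some point of
$V$. By Lemma \ref{lem:proj}(b), it lies within $2C$ of the image of $V$ under
any one closest point projection to $W$.

\begin{corollary}[Factor systems]
Let $\HH$ be a family of uniformly quasi-isometrically embedded connected
subgraphs of $X$, in which chains of inclusions have bounded size. Suppose that
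there are $\xi,B$ such that, for all $V,W\in\HH$:
\begin{enumerate}
\item[(i)] either $\diam\Pi_W(V)\leq\xi$, or $\Pi_W(V)$ is within Hausdorff
distance $B$ of some $U\in\HH$ with $U\subseteq W$;
\item[(ii)] if $\Pi_W(V)$ is within Hausdorff distance $B$ of $W$, then
$W\subseteq V$.
\end{enumerate}
Then $X$ has an HHS structure indexed by $\HH\cup\{X\}$.
\end{corollary}
\begin{proof}
Order $\HH\cup\{X\}$ by inclusion and put $Y_U=U$. These sets are uniformly
quasiconvex by the Morse lemma, and (F1) and (F2) are clear. Let
$W\not\subseteq V$. If $W=X$, then (F3) holds with $U=V$. Otherwise (F3) follows
from (i), because (ii) excludes $U=W$. Apply Theorem \ref{thm:hhs}.
\end{proof}

\begin{corollary}[Weak factor systems]
Let $\HH$ be a family of $K$-quasiconvex subsets of $X$, in which strict
$\precsim$-chains have bounded size. Suppose that there are $\xi,B,D,q$ such
that, for all $V,W\in\HH$:
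\begin{enumerate}
\item[(i)] either $\diam\Pi_W(V)\leq\xi$, or $\Pi_W(V)$ is within Hausdorff
distance $B$ of a member of $\HH$;
\item[(ii)] each $v\in V$ lies within $D$ of $q$-quasi-geodesics whose two ends
are in $V$ and arbitrarily far from $v$.
\end{enumerate}
Then $X$ has an HHS structure indexed by $(\HH\cup\{X\})/{\sim}$.
\end{corollary}
\begin{proof}
After enlarging $D$, the Morse lemma lets us use geodesics in (ii). Lemma
\ref{lem:quad} then shows that $V\precsim W$ implies $V\subseteq N_{D'}(W)$,
where $D'=D+K+2\delta$. Order the classes by $\precsim$, and choose a
representative $Y_U$ of each class $U$, with $Y_S=X$. Then (F1) and (F2) hold.

Let $W\not\sqsubseteq V$. If $W=S$, then (F3) holds with $U=V$. Otherwise, by
(i), we may assume that $\rho^V_W$ is within Hausdorff distance $B+2C$ of some
$Y\in\HH$. Let $U$ be the class of $Y$, so that $U\sqsubseteq W$ and
$\rho^V_W\subseteq N_{B+2C+D'}(Y_U)$. By (ii) the set $Y$ is unbounded, so Lemma
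\ref{lem:proj}(d) gives $U\sqsubseteq V$. Hence $U\neq W$, and (F3) holds for a
larger $K$. Apply Theorem \ref{thm:hhs}.
\end{proof}

\section{Hyperbolic groups and their quasiconvex subgroups}\label{sec:groups}

\subsection{Equivariant structures}

Let $X$ be the Cayley graph of $G$ for a finite generating set. An HHS structure
on $X$ is an \emph{HHG structure} if $G$ acts on $\Sf$ with finitely many orbits,
preserving the order, and there are isometries $g\colon\CC U\to\CC(gU)$ that
respect the group law and commute with all the projections $\pi$ and $\rho$. In
\cite{BHS2} the commutation is only required up to bounded error. Here it will be
exact.

\subsection{Constructing a coarse factor system}

\begin{convention}
The Cayley graph $X$ is $\delta$-hyperbolic, and $\F$ is a finite family of
infinite $K_0$-quasiconvex subgroups, with $K_0\geq\delta$. We put
$R=K_0+2\delta$, and we let $\A$ be the set of left cosets of members of $\F$.
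\end{convention}

\begin{Def}
For an infinite set $Z\subseteq G$, let $\A(Z)=\{A\in\A : Z\precsim A\}$. Put
\[ \Sf=\{\A(Z) : Z\subseteq G\text{ infinite}\},\qquad
   V\sqsubseteq W\iff V\supseteq W .\]
For $U\in\Sf$ and $r\geq R$, let $I_r(U)=\bigcap_{A\in U}N_r(A)$, with
$I_r(\emptyset)=G$. Let $\Sf(r)=\{U\in\Sf : 1\in I_r(U)\}$.
\end{Def}

The group $G$ acts on $\Sf$, preserving the order. It fixes the greatest element
$S=\A(G)$, which may be the empty set of cosets. Only finitely many cosets meet a
given ball, so \emph{each $\Sf(r)$ is finite}.

\begin{lemma}\label{lem:centre}
Every $G$-orbit in $\Sf$ meets $\Sf(R)$. Every $U\in\Sf$ has at most $m$
elements, where $m$ is the number of cosets in $\A$ that meet $N_R(1)$.
\end{lemma}
\begin{proof}
Let $U=\A(Z)$ and let $U_0\subseteq U$ be finite. Choose $r$ with
$Z\subseteq N_r(A)$ for all $A\in U_0$. Since $Z$ is unbounded, there are
$x,y\in Z$ and $z\in[x,y]$ with $z$ more than $r+2\delta$ from both $x$ and $y$.
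By Lemma \ref{lem:quad}, every $A\in U_0$ meets $N_R(z)$, so $|U_0|\leq m$. Hence
$|U|\leq m$. Taking $U_0=U$ gives $z^{-1}U\in\Sf(R)$.
\end{proof}

Choose orbit representatives $U_1,\dots,U_k\in\Sf(R)$, and let $P_j$ be the
stabilizer of $U_j$ in $G$. Define
\[ Y_{gU_j}=gP_j .\]
This is well defined, $Y_{gU}=gY_U$ for all $g$ and $U$, and $Y_S=G$. For each
$U$, pick a point $y_U\in Y_U$ closest to $1$, and set $p_U(g)=g\,y_{g^{-1}U}$.
Then $p_U$ is a closest point projection to $Y_U$, and $p_{gU}(gx)=g\,p_U(x)$.

\begin{lemma}\label{lem:cosets}
The following hold for all $U,V,W\in\Sf$.
\begin{enumerate}
\item[(a)] $Y_U\subseteq I_R(U)$.
\item[(b)] For $r\geq R$ there is $f(r)$, independent of $U$, with
$I_r(U)\subseteq N_{f(r)}(Y_U)$.
\item[(c)] $Z\precsim Y_{\A(Z)}$ for every infinite $Z\subseteq G$.
\item[(d)] $Y_V\precsim Y_W$ if and only if $V\sqsubseteq W$, and in that case
$Y_V\subseteq N_{f(R)}(Y_W)$.
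\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $g\in Y_U$, then $g^{-1}U$ is one of the $U_j$, so it lies in $\Sf(R)$.

(b) If $g\in I_r(U)$, then $g^{-1}U\in\Sf(r)$ and $d(g,Y_U)=d(1,Y_{g^{-1}U})$. So
we can take $f(r)=\max\{d(1,Y_T) : T\in\Sf(r)\}$.

(c) As $\A(Z)$ is finite, $Z\subseteq I_r(\A(Z))$ for some $r$. Apply (b).

(d) If $V\sqsubseteq W$, then
$Y_V\subseteq I_R(V)\subseteq I_R(W)\subseteq N_{f(R)}(Y_W)$. Conversely, suppose
that $Y_V\precsim Y_W$, and write $V=\A(Z)$. By (c) and (a), we have
$Z\precsim Y_V\precsim Y_W\precsim A$ for each $A\in W$. Thus $W\subseteq V$.
\end{proof}

\begin{thm}\label{thm:cfs}
The cosets $Y_U$, for $U\in\Sf$, form a coarse factor system in $X$.
\end{thm}
\begin{proof}
A geodesic with ends in $Y_U\subseteq I_R(U)$ lies in $I_{2R}(U)$, by Lemma
\ref{lem:quad} applied to each $A\in U$. So all the $Y_U$ are $K_1$-quasiconvex,
where $K_1=\max\{f(2R),\delta\}$. Let $C_1=2K_1+8\delta+2$. Condition (F1) holds
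with $c=m+1$ by Lemma \ref{lem:centre}, and (F2) follows from Lemma
\ref{lem:cosets}(d).

For (F3), let $W\not\sqsubseteq V$ and $Z=\rho^V_W$. We may assume that
$\diam Z>2C_1$. By Lemmas \ref{lem:proj}(d) and \ref{lem:cosets}(a),
\[ Z\subseteq Y_W\cap N_{2C_1}(Y_V)\subseteq I_r(V)\cap I_r(W),
   \qquad\text{where } r=R+2C_1 .\]
Translating, we may assume that $1\in Z$. Then $V,W\in\Sf(r)$, which leaves
finitely many pairs. It is therefore enough to prove (F3) with a constant that
depends on the pair. This is clear if $Z$ is finite. If $Z$ is infinite, put
$U=\A(Z)$. The displayed inclusion shows that $U\sqsubseteq V$ and
$U\sqsubseteq W$, and $U\neq W$ because $W\not\sqsubseteq V$. Finally,
$Z\precsim Y_U$ by Lemma \ref{lem:cosets}(c).
\end{proof}

Theorem \ref{thm:intro} now follows.

\begin{corollary}\label{cor:main}
The family $\F'=\F\cup\{P_1,\dots,P_k\}$ consists of quasiconvex subgroups and
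contains $G$. The map $U\mapsto[Y_U]$ is a bijection
$\Sf\to\F'_{\mathrm{cos}}/{\sim}$, and $\Sf$ indexes an HHG structure on $G$ in
which $\CC U$ is a cone-off of the coset $Y_U$.
\end{corollary}
\begin{proof}
Each $P_j=Y_{U_j}$ is quasiconvex, and one of them is $Y_S=G$. The map is
injective by Lemma \ref{lem:cosets}(d). Every coset of a $P_j$ is some $Y_U$. A
coset $A\in\A$ is infinite and belongs to $\A(A)$, so $A\sim Y_{\A(A)}$ by Lemma
\ref{lem:cosets}(a),(c). Hence the map is onto.

Theorems \ref{thm:cfs} and \ref{thm:hhs} give an HHS structure indexed by $\Sf$,
which has $k$ orbits. Since the sets $Y_U$ and the maps $p_U$ are equivariant,
left multiplication by $g$ is a graph isomorphism $\CC U\to\CC(gU)$ that commutes
with all the projections. So this is an HHG structure.

Let $U=gU_j$. By Lemma \ref{lem:basic}(a), the elements of $P_j$ of length at
most $4C$ generate $P_j$, and the short edges on $Y_U=gP_j$ form a copy of the
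corresponding Cayley graph. The graph $\CC U$ is obtained from it by coning off
the sets $\rho^V_U$ with $V\sqsubset U$, each of which is within Hausdorff
distance $K$ of the coset $Y_V$.
\end{proof}

\begin{rmk}\label{rmk:index}
The classes $[Y_U]$ are exactly the classes of the infinite intersections of
finitely many conjugates of members of $\F$, with $G$ counted as the empty
intersection. Indeed, $H_U=\bigcap_{gF\in U}gFg^{-1}$ is the kernel of the action
of $\mathrm{Stab}(U)$ on the finite set $U$, and $Y_U$ is a right coset of
$\mathrm{Stab}(U)$. So $H_U\sim Y_U$, and $Y_U$ is infinite by Lemma
\ref{lem:cosets}(c). Conversely, let $H=\bigcap_i g_iF_ig_i^{-1}$ be infinite and
put $U=\A(H)$. Then $U$ contains each $g_iF_i$, so
$Y_U\sim H_U\subseteq H\precsim Y_U$.
\end{rmk}

\end{document}
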